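# Agnostic VC Learning with Optimal Conditional Mutual Information via Entrywise Leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional mutual information (CMI) of a learner measures how much its output reveals about which candidate examples were used in training. Every class of VC dimension $d$ has a learner with CMI $O(d\log n)$ on $n$ examples. Steinke and Zakynthinou conjectured in 2020 that $O(d)$ is attainable if the empirical risk may exceed its minimum by $O(\sqrt{d/n})$. We prove this conjecture, the agnostic part of their open problem, with a proper learner. The guarantee is in fact entrywise: on every dataset, the $\chi^2$ divergences caused by deleting single entries sum to $O(d)$. The main tool bounds this sum by the pointwise conditional maximal leakage of a subsampling mask, divided by the logarithm of the inverse sampling rate. We also show that the order $d$ is optimal for every class.

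## I. Introduction

A trained model can disclose which examples it was trained on, and limiting this disclosure also limits overfitting. Steinke and Zakynthinou [2] made the connection quantitative. In their framework, a training set is formed by choosing one example from each of $n$ known pairs. The *conditional mutual information* (CMI) of a learner is the information that its output carries about these choices. For losses in $[0,1]$, the expected generalization gap is at most $\sqrt{2\,\mathrm{CMI}/n}$.

A basic test for this framework is whether it recovers the classical theory. For a class of VC dimension $d$, uniform convergence gives a gap of order $\sqrt{d/n}$, which corresponds to a CMI of order $d$. The bound in [2], attained by a particular empirical risk minimizer, is $d\log n+2$. In a COLT open problem [3], the same authors conjectured that the logarithm disappears if the learner may miss the minimum empirical risk by the statistical error. The allowance is $O(\sqrt{d/n})$ on arbitrary data (the agnostic conjecture) and $O(d/n)$ on realizable data.

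Later work has mostly concerned realizable data. Haghifam et al. [4] showed that the realizable statement fails for proper learners. Hanneke and Wang [5] recently obtained the order $d$ on realizable data with an improper learner. Their result is for the *evaluated* CMI, a smaller quantity that sees only the losses on the $2n$ candidates. To our knowledge, the logarithm had not been removed in the agnostic setting.

We prove the agnostic conjecture in a stronger form that takes the entrywise view of Saeidian, Cervia, Oechtering and Skoglund [1]. They quantify membership privacy against an adversary who knows all entries but one, by means of a *pointwise conditional maximal leakage*. They also argue that a noisy maximum leaks little when the voters agree. We adopt their adversary, and their leakage measure serves as an intermediate bound in Lemma 6. Lemma 8 resembles their agreement principle, but we do not use their majorization results.

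Two logarithms have to be removed. The first arises because the candidate hypotheses depend on the data. We build the candidates from a secret subsample of rate $p\approx(d/n)^{1/4}$. Given the dataset, the maximal leakage from the sampling mask to the output is at most $d\log(en/d)$. We show that the resulting leakage about individual entries, summed over all entries, is smaller by a factor of order $\log(1/p)$. The two logarithms cancel.

The second logarithm arises in choosing among the candidates. We choose by a sequence of noisy comparisons along a tree, with less noise at finer levels. At each level an entry is charged only to the extent that the remaining candidates disagree on it. The charges then form a geometric series.

### A. Contributions

i) **From maximal leakage to entrywise leakage.** For any mechanism, we bound the total influence of the bits of a sparse random mask by the mask's conditional maximal leakage divided by $\log(1/p)$, up to a constant (Lemma 6).

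ii) **The agnostic conjecture.** Every class of VC dimension $d$ has a proper learner with expected excess empirical risk at most $144\sqrt{d/n}$ on every dataset and CMI at most $324d$ (Theorem 10). The same learner has leave-one-out CMI $O(d/n)$. The result extends to bounded losses of finite pseudo-dimension.

iii) **A matching converse.** For every class, each learner with excess empirical risk $O(\sqrt{d/n})$, proper or not, has CMI $\Omega(d)$ (Proposition 12).

We do not address the realizable conjecture for improper learners.

### B. Other Related Work

**Information complexity of VC classes.** Unconditional mutual information cannot be bounded in terms of $d$, even for thresholds [8], [9]. Hafez-Kolahi et al. [7] recover the rate $\sqrt{d/n}$ by chaining CMI terms over successive approximations of the output, which does not bound the CMI of the output itself. Leave-one-out evaluated CMI recovers the optimal realizable rate [6]. Voitovych et al. [21] use CMI to bound the number of traceable examples by $O(d\log^2 n)$.

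**Origins of the ingredients.** Choosing representatives by a well-ordering comes from [2]. Running the exponential mechanism on a cover built from data appears in [12], and the learner of Dagan and Feldman [11], which builds the cover from a subsample, is the closest to ours. Their analysis charges $p$ to each entry for the subsample, whereas ours charges $O(d)$ in total. Exponential weights along a chain of nets go back to Cesa-Bianchi and Lugosi [14], and multiscale Gibbs posteriors are due to Asadi and Abbe [13]. Passing from entrywise stability to mutual information follows [15], [16]. The proof of Lemma 6 is a biased version of the entropic proof of Chang's inequality [17]. The converse uses fingerprinting with a Beta prior, as in [20].

### C. Outline of the Paper

Section II recalls maximal leakage and CMI. Section III defines the entrywise leakage and states its properties. Section IV describes the learner and presents the results, and Section V concludes. The proofs are in the appendices.

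## II. Background

Logarithms are natural. For a sequence $z=(z_1,\dots,z_n)$, we write $z^{-i}$ for the sequence with its $i$th entry deleted. For a randomized learner $A$, the symbol $A(z)$ denotes both its output and the law of that output. Our learners accept sequences of any length, and their output laws have finite support.

We write $D$ for relative entropy and
$$\chi^2(Q\|P)=\sum_w \frac{(Q(w)-P(w))^2}{P(w)},$$
with $0/0=0$ and $a/0=\infty$ for $a>0$. This divergence is jointly convex and satisfies $D(Q\|P)\le\chi^2(Q\|P)$.

### A. Maximal Leakage

Maximal leakage [10] measures the largest multiplicative gain, from observing $Y$, in the probability of guessing a function of $X$. We use the closed form of its conditional version.

**Definition 1 (Pointwise conditional maximal leakage [1]).** For finitely valued $X$ and $Y$,
$$\mathcal L(X\to Y\mid Z=z)=\log\sum_y\ \max_{x:\,P(x\mid z)>0}P(y\mid x,z).$$

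If $Y$ takes at most $N$ values given $Z=z$, then
$$I(X;Y\mid Z=z)\le \mathcal L(X\to Y\mid Z=z)\le\log N. \tag{1}$$
For the first inequality, let $Q(y)$ be proportional to the maximum in Definition 1. The mutual information is at most the average of $D(P(\cdot\mid x,z)\|Q)$ over $x$, and each of these divergences is at most $\mathcal L$. The second inequality holds because each maximum is at most one.

### B. VC Classes and the CMI Framework

Let $\mathcal W$ be a nonempty set of hypotheses and $\ell:\mathcal W\times\mathcal Z\to\{0,1\}$ a loss. We assume that the class $\{\ell(w,\cdot):w\in\mathcal W\}$ has VC dimension at most $d$, where $d\ge1$. This covers binary classification with a class of VC dimension $d$ and $\ell(w,(x,y))=\mathbf 1\{w(x)\ne y\}$. A learner is *proper* if its outputs lie in $\mathcal W$. Define
$$\mathrm{err}_z(w)=\sum_i\ell(w,z_i),\qquad \rho_z(w,w')=\sum_i|\ell(w,z_i)-\ell(w',z_i)|.$$

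We use two classical bounds.

- *Sauer's lemma.* On at most $N$ points, where $N\ge d$, the class has at most $(eN/d)^d$ distinct loss patterns.
- *Haussler's packing bound* [19]. Let $t$ have length $m\geq1$ and let $0<\epsilon\le1$. A set of hypotheses with pairwise $\rho_t$-distances above $\epsilon m$ has at most $e(d+1)(2e/\epsilon)^d$ elements.

**Definition 2 (CMI [2]).** For $\tilde z\in\mathcal Z^{n\times2}$ and $S$ uniform on $\{0,1\}^n$, let $\tilde z_S=(\tilde z_{i,S_i})_{i\le n}$. Then
$$\mathrm{CMI}(A)=\sup_{\tilde z}\,I(A(\tilde z_S);S).$$

The agnostic conjecture of [3] asks for a universal constant $c$ and, for each class and each $n$, a possibly randomized learner with
$$\mathrm{CMI}(A)\le cd\quad\text{and}\quad \mathbb E\,\mathrm{err}_z(A(z))\le\min_w\mathrm{err}_z(w)+c\sqrt{dn}\ \ \text{for all } z\in\mathcal Z^n. \tag{2}$$
For $n<d$ a constant learner satisfies (2), so we assume $n\ge d$.

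## III. Entrywise $\chi^2$ Leakage

Consider an adversary who knows the values of all entries, knows that every entry other than the $i$th was used, and wants to decide whether the $i$th was used too. This adversary must distinguish $A(z)$ from $A(z^{-i})$.

**Definition 3 (Entrywise leakage).** The leakage of entry $i$ and the total entrywise leakage are
$$\mathcal E_i(A,z)=\chi^2\big(A(z^{-i})\,\|\,A(z)\big),\qquad \mathcal E(A,z)=\sum_i\mathcal E_i(A,z).$$

**Remark 4.** Let $B$ be a nonconstant bit indicating whether entry $i$ is used, and let $W$ be the output. Definition 1 gives
$$\mathcal L(B\to W\mid Z=z)=\log\big(1+\mathrm{TV}(A(z),A(z^{-i}))\big)\le\tfrac12\sqrt{\mathcal E_i(A,z)}.$$
Thus $\mathcal E_i$ controls the maximal leakage of the membership bit.

The total entrywise leakage controls several other measures of membership privacy.

**Lemma 5 (Membership guarantees).** For every learner $A$:

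(a) $\mathrm{CMI}(A)\le\sup_{z\in\mathcal Z^n}\mathcal E(A,z)$.

(b) If $z\in\mathcal Z^{n+1}$ and $U$ is uniform on $\{1,\dots,n+1\}$, then $I(A(z^{-U});U)\le\mathcal E(A,z)/(n+1)$.

(c) For any sets of outputs $E_i$,
$$\sum_i\mathbb P(A(z)\in E_i)\le2\sum_i\mathbb P(A(z^{-i})\in E_i)+\mathcal E(A,z).$$

The quantity in (b) is the leave-one-out CMI [6]. Part (c) bounds the expected number of members that an attack identifies in terms of its false positive rates.

The next lemma converts maximal leakage into entrywise leakage.

**Lemma 6 (Subsampling).** Fix a dataset $z$ and $0<p\le1/2$. Let $M=(M_1,\dots,M_n)$ have independent Bernoulli$(p)$ coordinates, and let $W$ be a finitely valued randomized function of $M$ and $z$. Let $P$ be the law of $W$, and $P_i$ its law given $M_i=0$. Then
$$\sum_{i=1}^n\chi^2(P_i\|P)\le\frac{\mathcal L(M\to W\mid Z=z)}{(1-p)^2\log(1/p)}.$$

Lemmas 5 and 6 are proved in Appendix A. The mechanism in Lemma 6 may depend on all of $z$ in an arbitrary way.

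**Example 7.** Let $n=1/p$, and let $W$ be the first index with $M_i=1$, or $0$ if there is none. The maximal leakage is $\log(n+1)$, so the right side of Lemma 6 tends to $1$ as $p\to0$. Since $P_i(i)=0$, the left side is at least $\sum_{i\ge1}P(i)\ge1-1/e$. The lemma is therefore tight up to a constant. Exposing one member of a sparse subsample costs about $\log(1/p)$ in maximal leakage.

## IV. Information Leakage Analysis of VC Learning

### A. System Model

Fix a well-ordering of $\mathcal W$. For a sequence $t$, group the hypotheses by their loss patterns on $t$, and let $\mathcal R(t)$ consist of the first hypothesis in each group. A hypothesis that is first in its group remains first when the group is split. Hence
$$\mathcal R(t)\subseteq\mathcal R(z)\quad\text{whenever } t \text{ is a subsequence of } z. \tag{3}$$
Write $\Lambda(z)=\log|\mathcal R(z)|$.

The learner $A_J$ has one integer parameter $J\ge1$. Set
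$$p=2^{-J},\qquad \lambda_j=2^{\,j-2J-1}\quad(1\le j\le J),$$
and note that $\sum_j\lambda_j<1/2$. On input $z$, the learner takes three steps.

**Subsampling.** Keep each entry independently with probability $p$. Let $M$ be the mask and $T$ the retained subsequence. Neither is released.

**Candidate tree.** Given $T=t$ of length $m$, form nested sets $\mathcal N_0\subseteq\dots\subseteq\mathcal N_J$ as follows.

- $\mathcal N_0$ contains only the first hypothesis of $\mathcal W$.
- For $1\le j<J$, start from $\mathcal N_{j-1}$ and scan $\mathcal R(t)$ in order. Add each hypothesis whose $\rho_t$-distance to all current members exceeds $8^{-j}m$. The result is $\mathcal N_j$.
- $\mathcal N_J=\mathcal R(t)$.

Level $j$ of the tree is a copy of $\mathcal N_j$. The parent of a node at level $j$ is its $\rho_t$-nearest element of $\mathcal N_{j-1}$, with ties broken by the ordering. Since $\rho_t$ is a metric on $\mathcal R(t)$, every node below level $J$ in index has its own copy as a child. The leaves are therefore exactly the nodes of level $J$.

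**Noisy descent.** Give each leaf the value $V(w)=\mathrm{err}_z(w)$, computed on the whole dataset. For a node $u$ at level $j-1$ and a child $v$ of $u$, set
$$V(u)=-\frac1{\lambda_j}\log\sum_{v'\text{ child of }u}e^{-\lambda_jV(v')},\qquad \kappa(v\mid u)=e^{-\lambda_j(V(v)-V(u))}. \tag{4}$$
Start at the root $W_0$, draw $W_j\sim\kappa(\cdot\mid W_{j-1})$ for $j=1,\dots,J$, and output $W_J$. Each step is a Report-Noisy-Max mechanism with Gumbel noise.

Let $K(t,z)$ be the law of $W_J$ when the tree is built from $t$ and the values are computed from $z$. Then $A_J(z)=\mathbb E\,K(T,z)$.

### B. Measuring the Entrywise Leakage

An entry affects the output through the tree and through the values. Lemma 6 controls the first effect, so we turn to the second.

#### 1) Agreement lowers the leakage

**Lemma 8.** For all $t$, $z$ and $i$,
$$\chi^2\big(K(t,z^{-i})\,\|\,K(t,z)\big)\le\frac92\sum_{j=1}^J\lambda_j^2\;\mathbb P\big(\ell(W_J,z_i)\ne\ell(W_{j-1},z_i)\big),$$
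where $(W_0,\dots,W_J)$ is the path generated under $K(t,z)$.

The proof is in Appendix B. Deep in the tree the remaining candidates agree on most entries, so sharper comparisons are affordable there.

#### 2) Data-dependent bound

**Proposition 9.** For every $J\ge1$ and every dataset $z$ of length $n$,
$$\mathbb E\,\mathrm{err}_z(A_J(z))-\min_w\mathrm{err}_z(w)\le24\,d\,4^J+6\,\Lambda(z)\,2^J, \tag{5}$$
$$\mathcal E(A_J,z)\le\frac{36\,\Lambda(z)}J+\frac{180\,n}{16^J}. \tag{6}$$

The proof is in Appendix C. The division by $J$ in (6) is the gain from Lemma 6.

#### 3) Data-independent bound

Taking $16^J$ close to $n/d$ gives the main result.

**Theorem 10.** Let $n\ge d$, and let $J$ be the least positive integer with $n<16^Jd$. The proper learner $A=A_J$ satisfies
$$\frac1n\,\mathbb E\,\mathrm{err}_z(A(z))\le\frac1n\min_w\mathrm{err}_z(w)+144\sqrt{\frac dn}\qquad\text{for all } z\in\mathcal Z^n,$$
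and $\mathcal E(A,z)\le324d$ for all $z$ of length at most $n+1$. Consequently,
$$\mathrm{CMI}(A)\le324\,d,$$
and the leave-one-out CMI is at most $324d/(n+1)$. In particular, conjecture (2) holds.

The proof is in Appendix C. All statements in the theorem concern fixed datasets, so they need no measurability assumptions. For i.i.d. data, whenever the learner is measurable, the generalization bound of [2] now gives expected excess population risk at most $170\sqrt{d/n}$. This is the minimax order.

There is no conflict with the impossibility result of [4], which requires empirical risk $O(d/n)$ on realizable data.

The theorem extends to real-valued losses. A loss $\ell:\mathcal W\times\mathcal Z\to[0,1]$ has *pseudo-dimension* at most $d$ if the binary loss $\mathbf 1\{\ell(w,\zeta)>\tau\}$, on examples $(\zeta,\tau)\in\mathcal Z\times\mathbb R$, has VC dimension at most $d$.

**Corollary 11.** For every $[0,1]$-valued loss of pseudo-dimension at most $d$ and every $n\ge d$, some proper learner has CMI at most $324d$ and expected excess empirical risk at most $C\sqrt{d/n}$ on every dataset. The constant $C$ is universal.

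#### 4) Converse bounds

**Proposition 12.** Let $\mathcal W$ be any class of binary classifiers of VC dimension $d$. Let $c\ge1$ and $n=kd$, where $k\ge96c^2$ is an integer. If a learner, proper or not, satisfies the accuracy requirement in (2), then
$$\mathrm{CMI}(A)\ge\frac{d}{73728\,c^2}.$$

The proof is in Appendix D. By Lemma 5(a), the entrywise bound in Theorem 10 is also optimal up to a constant.

The following example explains why we apply maximal leakage to the mask and not directly to the selection vector $S$.

**Example 13.** Take thresholds on $\{1,\dots,n\}$, and let the $i$th pair of $\tilde z$ be $((i,0),(i,1))$. Every threshold labeling is a possible training set. A learner with the accuracy in (2) makes fewer than $2c\sqrt n$ errors on such a set with probability at least $1/2$. These events are disjoint for thresholds spaced $\lceil4c\sqrt n\rceil$ apart. Hence
$$\mathcal L(S\to W\mid\tilde Z=\tilde z)\ge\log\frac{n}{2\lceil4c\sqrt n\rceil},$$
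which is unbounded although $d=1$.

## V. Conclusions

We proved the agnostic conjecture of Steinke and Zakynthinou. At the accuracy of uniform convergence, the CMI needed to learn a VC class is of order $d$, and a proper learner attains it. The upper bound holds in a stronger entrywise form on every dataset. Its central step is that a sparse subsample turns a maximal leakage of order $d\log(n/d)$ into a total entrywise leakage of order $d$.

The learner is randomized and in general computationally inefficient, and we have not optimized the constants. The argument does not reach empirical risk $O(d/n)$ on realizable data. That accuracy calls for a sampling rate bounded away from zero, where Lemma 6 gives no gain.

## Appendix A: Proofs of the Results in Section III

### A. Proof of Lemma 5

(a) Fix $\tilde z$ and let $W=A(\tilde z_S)$. The chain rule and the independence of the $S_i$ give
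$$I(W;S)\le\sum_iI(W;S_i\mid S^{-i}).$$
Fix $i$ and a value of $S^{-i}$. Let $G_0,G_1$ be the output laws for $S_i=0,1$, and let $\bar G$ be their average. Deleting entry $i$ from either dataset gives the same dataset, whose output law we call $Q$. The conditional mutual information at this value of $S^{-i}$ is
$$\frac12\sum_{b}D(G_b\|\bar G)\le\frac12\sum_b\chi^2(G_b\|\bar G)=\frac12\sum_w\frac{(G_0(w)-G_1(w))^2}{G_0(w)+G_1(w)}\le\frac12\sum_b\chi^2(Q\|G_b).$$
The last step applies $(a+a')^2/(x+x')\le a^2/x+a'^2/x'$ with $a=G_0(w)-Q(w)$ and $a'=Q(w)-G_1(w)$. Averaging over $S^{-i}$ and summing over $i$ gives $I(W;S)\le\mathbb E\,\mathcal E(A,\tilde z_S)$.

(b) Mutual information is at most the average divergence to any fixed law. Therefore
$$I(A(z^{-U});U)\le\frac1{n+1}\sum_iD\big(A(z^{-i})\|A(z)\big)\le\frac{\mathcal E(A,z)}{n+1}.$$

(c) Let $P=A(z)$ and $Q=A(z^{-i})$. By Cauchy–Schwarz,
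$$P(E_i)-Q(E_i)\le\sqrt{P(E_i)\,\mathcal E_i}\le\tfrac12P(E_i)+\tfrac12\mathcal E_i.$$
Rearrange and sum over $i$. ∎

### B. Proof of Lemma 6

We use the refinement of Pinsker's inequality in [18]. For $a\in[0,1]$ and $0<p\le1/2$,
$$D(\mathrm{Ber}(a)\|\mathrm{Ber}(p))\ge\varphi(p)(a-p)^2,\qquad \varphi(p)=\frac{\log((1-p)/p)}{1-2p},$$
where $\varphi(1/2)=2$. Since $1-p\ge4^{-p}\ge p^{2p}$ on this range, we have $\varphi(p)\ge\log(1/p)$.

Let $\pi_i(w)=\mathbb P(M_i=1\mid W=w)$. Bayes' rule gives $P_i(w)/P(w)=(1-\pi_i(w))/(1-p)$. Hence
$$\chi^2(P_i\|P)=\frac{\mathbb E(\pi_i(W)-p)^2}{(1-p)^2}\le\frac{\mathbb E\,D(\mathrm{Ber}(\pi_i(W))\|\mathrm{Ber}(p))}{(1-p)^2\log(1/p)}=\frac{I(M_i;W)}{(1-p)^2\log(1/p)}.$$
The $M_i$ are independent, so $\sum_iI(M_i;W)\le I(M;W)$. Inequality (1) completes the proof. ∎

## Appendix B: Proof of Lemma 8

Write $\ell_i=\ell(\cdot,z_i)$ and $\sigma=\sum_j\lambda_j<1/2$. Let $V,\kappa$ be the quantities in (4) for $z$, and let $V',\kappa'$ be those for $z^{-i}$ on the same tree. Put $\Delta=V-V'$.

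At the leaves, $\Delta=\ell_i$. For $u$ at level $j-1$, equation (4) gives
$$e^{\lambda_j\Delta(u)}=\sum_v\kappa(v\mid u)\,e^{\lambda_j\Delta(v)},\qquad \frac{\kappa'(v\mid u)}{\kappa(v\mid u)}=e^{\lambda_j(\Delta(v)-\Delta(u))}. \tag{7}$$
In particular, $0\le\Delta\le1$ at every node. All expectations below are under $\kappa$.

**Step 1: $\Delta$ is controlled by disagreement.** Apply Jensen's inequality to the first identity in (7) for a lower bound. For an upper bound, use $\log y\le y-1$ and $e^{\lambda x}-1\le\lambda e^\lambda x$ for $x\in[0,1]$. This gives
$$\sum_v\kappa(v\mid u)\Delta(v)\le\Delta(u)\le e^{\lambda_j}\sum_v\kappa(v\mid u)\Delta(v).$$
By induction from the leaves,
$$\mathbb E[\ell_i(W_J)\mid W_j]\le\Delta(W_j)\le e^\sigma\,\mathbb E[\ell_i(W_J)\mid W_j].$$
The node $W_j$ determines its parent $W_{j-1}$. Use the upper bound when $\ell_i(W_{j-1})=0$ and the lower bound when $\ell_i(W_{j-1})=1$. In both cases,
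$$|\Delta(W_j)-\ell_i(W_{j-1})|\le e^\sigma\,\mathbb P\big(\ell_i(W_J)\ne\ell_i(W_{j-1})\mid W_j\big). \tag{8}$$

**Step 2: the likelihood ratio.** Let $r_j=e^{\lambda_j(\Delta(W_j)-\Delta(W_{j-1}))}$ and $X_j=r_1\cdots r_j$, with $X_0=1$. By (7), $(X_j)$ is a martingale. A leaf determines its path, so $X_J$ is the likelihood ratio of $K(t,z^{-i})$ to $K(t,z)$. Orthogonality of martingale increments gives
$$\chi^2\big(K(t,z^{-i})\|K(t,z)\big)=\operatorname{Var}X_J=\sum_j\mathbb E\big[X_{j-1}^2\operatorname{Var}(r_j\mid W_{j-1})\big].$$

We have $X_{j-1}\le e^{\lambda_1+\dots+\lambda_{j-1}}$. Given $W_{j-1}$, the variable $r_j$ is a $\lambda_je^{\lambda_j}$-Lipschitz function of $\Delta(W_j)\in[0,1]$. The $j$th term is therefore at most
$$e^{2\sigma}\lambda_j^2\,\mathbb E\operatorname{Var}(\Delta(W_j)\mid W_{j-1})\le e^{2\sigma}\lambda_j^2\,\mathbb E\big(\Delta(W_j)-\ell_i(W_{j-1})\big)^2.$$
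The difference inside the square has absolute value at most one, so the square is at most the left side of (8). Since $e^{3\sigma}<9/2$, the lemma follows. ∎

## Appendix C: Proofs of the Upper Bounds

### A. Two Preliminary Estimates

Fix $z$ of length $n$ and write $\Lambda=\Lambda(z)$. By (3), every node of the tree is an element of $\mathcal R(z)$.

**Geometry of the tree.** For $1\le j<J$, the elements of $\mathcal N_j$ are more than $8^{-j}|T|$ apart in $\rho_T$. Haussler's bound and (3) give
$$\log|\mathcal N_j|\le1+\log(d+1)+d\log(2e\,8^j)\le6dj\quad(1\le j<J),\qquad \log|\mathcal N_J|\le\Lambda. \tag{9}$$
If $T$ is empty, each level has a single node and (9) is trivial.

For $0\le k<J$, every element of $\mathcal R(T)$ lies within $8^{-k}|T|$ of $\mathcal N_k$. Summing along a path gives
$$\rho_T(W_J,W_{j-1})\le\sum_{k\ge j-1}8^{-k}|T|\le10\cdot8^{-j}|T|. \tag{10}$$

**Distances on the subsample.** Define
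$$\Gamma=\max_{w,w'\in\mathcal R(z)}\Big(\frac p2\,\rho_z(w,w')-\rho_T(w,w')\Big).$$
For a fixed pair, $\rho_T$ is binomial with parameters $\rho_z$ and $p$. Hence
$$\mathbb Ee^{-\rho_T}=\big(1-p(1-e^{-1})\big)^{\rho_z}\le e^{-p\rho_z/2}.$$
Summing over pairs gives $\mathbb Ee^\Gamma\le|\mathcal R(z)|^2$. Therefore
$$\rho_z\le\frac2p(\rho_T+\Gamma)\ \text{ on }\mathcal R(z),\qquad \mathbb E\,\Gamma\le2\Lambda. \tag{11}$$

### B. Proof of Proposition 9

**Accuracy.** Condition on $T$. By (4),
$$V(W_j)-V(W_{j-1})=\frac1{\lambda_j}\log\frac1{\kappa(W_j\mid W_{j-1})}.$$
The expectation of the logarithm is a conditional entropy, so it is at most $\log|\mathcal N_j|$. Also, the value of a node is at most that of each child, so $V(W_0)\le\min_{w\in\mathcal R(T)}\mathrm{err}_z(w)$. Telescoping and using (9),
$$\mathbb E[\mathrm{err}_z(W_J)\mid T]-\min_{w\in\mathcal R(T)}\mathrm{err}_z(w)\le\sum_{j<J}\frac{6dj}{\lambda_j}+\frac\Lambda{\lambda_J}\le24\,d\,4^J+2\Lambda2^J.$$

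Choose $w^*\in\mathcal R(z)$ minimizing $\mathrm{err}_z$ over $\mathcal W$. Some $w\in\mathcal R(T)$ has $\rho_T(w,w^*)=0$. By (11),
$$\mathrm{err}_z(w)-\mathrm{err}_z(w^*)\le\rho_z(w,w^*)\le2\Gamma/p,$$
and the expectation of the right side is at most $4\Lambda2^J$. Adding the two bounds proves (5).

**Leakage.** Define
$$P=\mathbb E\,K(T,z),\qquad P_i=\mathbb E[K(T,z)\mid M_i=0],\qquad Q_i=\mathbb E[K(T,z^{-i})\mid M_i=0].$$
Then $P=A_J(z)$. Given $M_i=0$, the sequence $T$ is a rate-$p$ subsample of $z^{-i}$, so $Q_i=A_J(z^{-i})$.

The laws $P_i$ and $Q_i$ have the same support, and $P_i\le P/(1-p)\le2P$ pointwise. Using $(a+a')^2\le2a^2+2a'^2$, we obtain
$$\mathcal E_i(A_J,z)=\chi^2(Q_i\|P)\le2\chi^2(P_i\|P)+4\chi^2(Q_i\|P_i). \tag{12}$$

Consider the first term. Whatever the mask, the output lies in $\mathcal R(z)$. Thus $\mathcal L(M\to W_J\mid Z=z)\le\Lambda$ by (1), and Lemma 6 gives
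$$\sum_i\chi^2(P_i\|P)\le\frac{4\Lambda}{J\log2}\le\frac{6\Lambda}J. \tag{13}$$

For the second term, joint convexity and $\mathbb P(M_i=0)\ge1/2$ give
$$\chi^2(Q_i\|P_i)\le2\,\mathbb E\,\chi^2\big(K(T,z^{-i})\|K(T,z)\big).$$
Apply Lemma 8 and sum over $i$:
$$\sum_i\chi^2(Q_i\|P_i)\le9\sum_j\lambda_j^2\,\mathbb E\,\rho_z(W_J,W_{j-1}).$$
By (10), (11) and $\mathbb E|T|=pn$,
$$\mathbb E\,\rho_z(W_J,W_{j-1})\le20\cdot8^{-j}n+4\Lambda2^J.$$
Since $\lambda_j^2=4^j16^{-J}/4$, we have $\sum_j\lambda_j^28^{-j}\le16^{-J}/4$ and $\sum_j\lambda_j^2\le4^{-J}/3$. Using also $2^J\ge2J$,
$$\sum_i\chi^2(Q_i\|P_i)\le\frac{45n}{16^J}+\frac{12\Lambda}{2^J}\le\frac{45n}{16^J}+\frac{6\Lambda}J. \tag{14}$$
Summing (12) over $i$ and substituting (13) and (14) proves (6). ∎

### C. Proof of Theorem 10

Let $z$ have length at most $n+1\le16^Jd$. Sauer's lemma gives
$$\Lambda(z)\le d\log(e\,16^J)\le4dJ.$$
By (6), $\mathcal E(A,z)\le144d+180d=324d$. Lemma 5 then gives both information bounds.

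Since $J\le2^{J-1}$, the right side of (5) is at most
$$24\,d\,4^J+24\,dJ2^J\le36\,d\,4^J.$$
The minimality of $J$ and the assumption $n\ge d$ give $16^{J-1}d\le n$. Thus $4^J\le4\sqrt{n/d}$, and the expected excess number of errors is at most $144\sqrt{dn}$. ∎

### D. Proof of Corollary 11

Attach to each entry an independent $\tau_i$, uniform on $\{0,1/n,\dots,(n-1)/n\}$. Run the learner of Theorem 10 on the entries $(z_i,\tau_i)$ with the binary loss $\mathbf 1\{\ell(w,z_i)>\tau_i\}$. The entrywise bound $324d$ holds for every $\tau$. By joint convexity it survives averaging over $\tau$, and Lemma 5(a) bounds the CMI.

Let $F_\tau(w)$ be the total binary loss and $\bar F(w)=\mathbb E F_\tau(w)$. Then
$$\mathrm{err}_z(w)\le\bar F(w)\le\mathrm{err}_z(w)+1.$$
A class of VC dimension $d$ has unnormalized Rademacher average $O(\sqrt{dn})$ on any $n$ points [22, Sec. 8.3]. Symmetrization therefore gives $\mathbb E\sup_w|F_\tau(w)-\bar F(w)|\le C_0\sqrt{dn}$ for a universal $C_0$. For the output $W$,
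$$\mathbb E\,\mathrm{err}_z(W)\le\mathbb EF_\tau(W)+C_0\sqrt{dn}\le\inf_w\mathrm{err}_z(w)+1+(144+C_0)\sqrt{dn}.\qquad∎$$

## Appendix D: Proof of Proposition 12

Write the labels as $\pm1$, and let $x_1,\dots,x_d$ be shattered. Put $b=k/(48c^2)-1$, so that $k/(96c^2)\le b\le k$.

Draw independent $\theta_1,\dots,\theta_d$ with $(1+\theta_j)/2\sim\mathrm{Beta}(b/2,b/2)$. Then $\mathbb E\theta_j^2=1/(b+1)$ and $\mathbb E\theta_j^4\le3/(b+1)^2$. Hölder's inequality gives
$$\mathbb E|\theta_j|\ge\frac{(\mathbb E\theta_j^2)^{3/2}}{(\mathbb E\theta_j^4)^{1/2}}\ge\frac1{\sqrt{3(b+1)}}=\frac{4c}{\sqrt k}.$$

Form $\tilde Z$ from $k$ pairs at each point $x_j$, with conditionally independent labels of mean $\theta_j$. Let $Y_j$ and $Y_j'$ be the sums of the selected and the unselected labels at $x_j$. Let $W$ be the learner's output and
$$G=\sum_jW(x_j)(Y_j-Y_j').$$

**Lower bound on $\mathbb EG$.** The output makes $\frac12\big(n-\sum_jW(x_j)Y_j\big)$ training errors. By shattering, the minimum over $\mathcal W$ is $\frac12\big(n-\sum_j|Y_j|\big)$. Since $\mathbb E|Y_j|\ge k\,\mathbb E|\theta_j|\geq 4c\sqrt k$, the accuracy requirement implies
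$$\mathbb E\sum_jW(x_j)Y_j\ge4cd\sqrt k-2c\sqrt{dn}=2c\sqrt{dn}.$$
Given the training set and $W$, Beta conjugacy shows that $Y_j'$ has mean $kY_j/(k+b)$. Hence
$$\mathbb EG=\frac b{k+b}\,\mathbb E\sum_jW(x_j)Y_j\ge\frac{2c\sqrt{dn}}{192c^2}=\frac{\sqrt{dn}}{96c}.$$

**Upper bound on $\mathbb EG$.** Fix $\tilde Z$ and a classifier in place of $W$. As a function of a uniform $S$, the variable $G$ is a sum of $n$ independent symmetric terms, each of magnitude at most $2$. Its moment generating function at $s$ is thus at most $e^{2ns^2}$. The Donsker–Varadhan inequality gives
$$s\,\mathbb E[G\mid\tilde Z]\le\mathrm{CMI}(A)+2ns^2\qquad\text{for all } s>0.$$
Optimizing over $s$ yields $\mathbb EG\le\sqrt{8n\,\mathrm{CMI}(A)}$.

Comparing the two bounds gives $\mathrm{CMI}(A)\ge d/(8\cdot96^2c^2)$, as claimed. ∎
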